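\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}{\bar\rho}

\title{Global Uniqueness and Convergence of Equilibrium in Romer's (1990) Model of Endogenous Technological Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the market equilibrium of Romer's ``Endogenous Technological Change'' (1990, \emph{Journal of Political Economy}) from arbitrary initial stocks of capital and knowledge. Earlier work established saddle-point stability near the balanced growth path, which leaves open whether an equilibrium exists far from that path, whether it is unique, and whether equilibria can fluctuate forever. Under the usual finite-utility condition, we prove that every initial condition admits exactly one equilibrium that converges to balanced growth, and that the capital-knowledge ratio, the patent price, and the interest rate are monotone along it. There is no other equilibrium if either (i) the output elasticity of capital is at most one half or (ii) the elasticity of intertemporal substitution is at most the reciprocal of the square of that elasticity. Condition (i) places no restriction on preferences, and condition (ii) holds for every technology when relative risk aversion is at least one. The analysis allows research to stop and restart.
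\end{abstract}

\section{Introduction}

\citet{Romer1990} explained sustained growth as the result of research undertaken for profit. In his model, skilled workers choose between producing goods and inventing designs, inventors are rewarded with patents, and households accumulate the capital in which the designs are embodied. The model is the starting point of much of modern growth theory, and its balanced growth path is routinely used to predict the long-run effects of changes in policy and endowments.

The balanced growth path, however, is an equilibrium only for one value of the ratio of capital to knowledge. Romer did not analyze economies that start from other values, and a change in parameters generally puts the economy in that position. Three questions therefore arise for arbitrary initial stocks.
\begin{enumerate}[(a)]
\item Does an equilibrium exist?
\item Is it unique?
\item Does every equilibrium converge to the balanced growth path?
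\end{enumerate}
The known answers are local. \citet{Arnold2000a,Arnold2000b} proved saddle-point stability in a simplified version of the model, and \citet*{TangWangWang2019} proved it in the full model with skilled and unskilled labor. These results give a unique convergent path among paths that stay near balanced growth. They do not exclude a second equilibrium that makes a large detour or cycles forever. Nor does the usual argument for optimal growth apply, because monopoly markups and knowledge spillovers make the equilibrium inefficient. The equilibrium system has three dimensions, two of which are forward-looking, and it has a kink where research stops.

This paper gives global answers. Let $\gamma$ be the output elasticity of capital and $\sigma$ the coefficient of relative risk aversion, and assume that utility is finite under balanced growth. Theorem \ref{thm:convergent} shows that from any initial stocks there is exactly one equilibrium that converges to the balanced growth path, and that convergence is monotone. Theorem \ref{thm:unique} shows that if
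\begin{equation*}
\gamma\le 1/2\quad\text{or}\quad \sigma\ge\gamma^2,
\end{equation*}
then every equilibrium converges, so the equilibrium is unique. Thus (a) has an affirmative answer without further restrictions, and so do (b) and (c) unless the capital elasticity exceeds one half and, at the same time, the elasticity of intertemporal substitution exceeds $1/\gamma^2$. In that remaining region we do not rule out nonconvergent equilibria. Both theorems cover economies with too little human capital to grow in the long run, as well as the boundary case in which linearization is unavailable.

The proof has two parts. First, we find regions, defined by inequalities among growth rates, that are invariant backward in time. They show that the stable manifold extends to all capital-knowledge ratios without folding back. Second, we show that every equilibrium is bounded and that its limit set is a single point. The main tool is a function that increases along all solutions while research is active. It may fall while research is idle, but we show that it recovers the loss before research resumes.

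Our paper belongs to the literature on transitional dynamics in endogenous growth models. \citet{MulliganSalaiMartin1993} developed the reduction to stationary ratios that we use, and \citet{Schmidt1997} computed transitions in a version of Romer's model. \citet*{BenhabibPerliXie1994} showed that complementarity between capital goods can make the balanced growth path indeterminate, and \citet{Slobodyan2007} studied Hopf bifurcations in their model. \citet*{AntociGaleottiRussu2014} obtained global indeterminacy in a two-sector model with human capital. These papers show that uniqueness cannot be taken for granted in models close to Romer's. Recently, \citet*{LeVanEtAl2026} proved global convergence in a semi-endogenous growth model with a fixed saving rate and a fixed allocation of labor, where no variable is forward-looking.

The closest papers are \citet{Arnold2000a} and \citet{TangWangWang2019}. Uniqueness of the balanced growth path and its local saddle-point property under positive growth are their results, and we include short proofs only for completeness. To our knowledge, the global results are new. Our general tools are standard: invariant cones come from the theory of monotone systems \citep{Smith1995}, and Lyapunov functions were applied to optimal growth by \citet{BrockScheinkman1976} and \citet{CassShell1976}. We handle the kink with the integral term of a Lur'e-type function \citep{Khalil2002}, and the boundary case with a quadratic cone in the manner of \citet{Smith1980}.

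\section{Model}\label{sec:model}

\subsection{Romer's model}

Time is continuous. The supplies of human capital $H>0$ and unskilled labor are constant. We choose units so that unskilled labor, research productivity, and the capital required per unit of a producer durable all equal one.

\paragraph{Production}
There are $A$ varieties of producer durables. Competitive firms use human capital $h\in(0,H]$, unskilled labor, and quantities $x_i$ of the durables to produce $Y=h^\alpha\int_0^A x_i^\gamma\,di$. Here $\alpha>0$, $\beta\ge0$ is the elasticity of unskilled labor, and $\gamma=1-\alpha-\beta>0$. The case $\beta=0$ is the version with one type of labor. Each durable is supplied by a monopolist who rents capital at the interest rate $r$. Let $\nu=1-\gamma$. Monopoly pricing gives $x_i=K/A$, where $K$ is aggregate capital, and
\begin{equation}
Y=K^\gamma A^\nu h^\alpha,\qquad r=\gamma^2Y/K,\qquad \pi=\gamma\nu Y/A, \label{eq:static}
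\end{equation}
where $\pi$ is profit per variety. As in \citet{Romer1990}, capital does not depreciate and can be converted back into the consumption good.

\paragraph{Research}
A unit of human capital in research produces $A$ designs per unit of time, each of which sells at the patent price $P$. Human capital therefore earns $PA$ in research and $\alpha Y/h$ in production.

\paragraph{Households}
A representative household owns capital and patents. It maximizes $\int_0^\infty e^{-\rho t}u(C)\,dt$, where $u'(C)=C^{-\sigma}$ and $\rho,\sigma>0$. We describe its optimum by the Euler equation and the transversality condition.

\begin{defn}
Given $K(0),A(0)>0$, an \emph{equilibrium} consists of positive, continuously differentiable paths $(K,A,C,P)$ on $[0,\infty)$ and a path $h\in(0,H]$ such that, with $Y,r,\pi$ as in \eqref{eq:static}, the following conditions hold.
\begin{enumerate}[(i)]
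\item (Accumulation) $\dot K=Y-C$ and $\dot A=(H-h)A$.
\item (Occupational choice) $\alpha Y/h\ge PA$, with equality if $h<H$.
\item (No-arbitrage) $\dot P=rP-\pi$.
\item (Household optimization) $\dot C/C=(r-\rho)/\sigma$ and
\begin{equation}
\lim_{t\to\infty}e^{-\int_0^tr}\,(K+PA)=0. \label{eq:tvc}
\end{equation}
\end{enumerate}
\end{defn}

\subsection{Equilibrium system}

Define the constants
\begin{equation*}
\theta=\alpha/\nu\in(0,1],\qquad \lambda=\gamma/\theta,\qquad s=\gamma^2/\sigma,\qquad \br=\rho/\sigma,
\end{equation*}
and the variables
\begin{equation*}
k=\frac KA,\quad c=\frac CA,\quad z=\frac YK,\quad \chi=\frac CK,\quad \ell=\frac{\alpha Y}{PA},\quad g=H-h.
\end{equation*}
Occupational choice says that $h=\min\{\ell,H\}$. Hence
\begin{equation}
h=\min\left\{(\alpha k^\gamma/P)^{\frac1{1-\alpha}},H\right\},\quad z=k^{-\nu}h^\alpha,\quad \chi=c/k,\quad \ell=\alpha zk/P \label{eq:h}
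\end{equation}
are locally Lipschitz functions of $(k,c,P)\in\R^3_{++}$. Conversely, $(z,\chi,\ell)$ determines $(k,c,P)$ through
\begin{equation}
k=h^\theta z^{-1/\nu},\qquad P=\cP(z,\ell):=\alpha z^{-\gamma/\nu}\min\{\ell,H\}^\theta/\ell. \label{eq:inverse}
\end{equation}
We write $g_y=\dot y/y$ for the growth rate of a variable $y$.

\begin{prop}[Equilibrium system]\label{prop:system}
Equilibria correspond one-to-one to solutions on $[0,\infty)$ of
\begin{equation}
g_k=z-\chi-g,\qquad g_c=sz-\br-g,\qquad g_P=\gamma^2z-\lambda\ell \label{eq:system}
\end{equation}
that satisfy $k(0)=K(0)/A(0)$ and \eqref{eq:tvc}, where $\dot A=gA$.
\end{prop}

\begin{proof}
Substitute $r=\gamma^2z$ and $\pi/P=\lambda\ell$ into the equilibrium conditions.
\end{proof}

Only $k$ is predetermined. A steady state of \eqref{eq:system} is a balanced growth path. At a steady state we have $\gamma^2z=\rho+\sigma g=\lambda\ell$ and $H-g=\min\{\ell,H\}$. These equations have the unique solution
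\begin{equation}
g^*=\max\left\{0,\frac{\lambda H-\rho}{\lambda+\sigma}\right\},\qquad z^*=\frac{\rho+\sigma g^*}{\gamma^2},\qquad \ell^*=\gamma\theta z^*, \label{eq:ss}
\end{equation}
and then $h^*=H-g^*$ and $\chi^*=z^*-g^*$. We maintain the usual condition for finite utility, which is automatic if $\sigma\ge1$.

\begin{asmp}\label{asmp:finite}
$\rho>(1-\sigma)g^*$.
\end{asmp}

Assumption \ref{asmp:finite} says that $g^*<\gamma^2z^*$, that is, the growth rate is below the interest rate. It implies
\begin{equation}
\chi^*>(1-\gamma^2)z^*,\qquad h^*\le\gamma\theta z^*,\qquad H<\gamma(1+\gamma)z^*. \label{eq:ssbounds}
\end{equation}
In particular $\chi^*>0$, so the steady state $(k^*,c^*,P^*)$ exists and is unique. We call a solution of \eqref{eq:system} \emph{convergent} if it converges to the steady state. Along a convergent solution, the growth rates of $K$ and $PA$ tend to $g^*$, so \eqref{eq:tvc} holds and the solution is an equilibrium.

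The next lemma bounds arbitrary equilibria.

\begin{lem}\label{lem:bounds}
In any equilibrium, $k,P,z,\ell$ are bounded and bounded away from zero, and $\chi$ is bounded. If $s\le1$, then $\chi\ge\br$.
\end{lem}

\section{Global analysis of equilibria}\label{sec:main}

\subsection{Convergent equilibria}

We first construct a convergent equilibrium from each initial condition.

\begin{prop}[Monotone transition]\label{prop:monotone}
Suppose Assumption \ref{asmp:finite} holds. For any $k_0<k^*$, there is a convergent solution with $k(0)=k_0$ along which $k$ and $P$ are strictly increasing, $c$ is nondecreasing, and $r$ is strictly decreasing. For any $k_0>k^*$, the same holds with all directions reversed.
\end{prop}

An \emph{orbit} is the set of points visited by a maximal solution of \eqref{eq:system}. The following proposition is a consequence of saddle-point stability when $\lambda H\ne\rho$. When $\lambda H=\rho$, the steady state lies on the kink and a separate argument is needed.

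\begin{prop}\label{prop:two}
Suppose Assumption \ref{asmp:finite} holds. Apart from the steady state itself, at most two orbits are convergent.
\end{prop}

\begin{thm}[Existence of a unique convergent equilibrium]\label{thm:convergent}
Suppose Assumption \ref{asmp:finite} holds. For any $K(0),A(0)>0$, there is exactly one convergent equilibrium. It is the balanced growth path if $K(0)/A(0)=k^*$, and it has the monotonicity properties in Proposition \ref{prop:monotone} otherwise.
\end{thm}

\begin{proof}
A solution along which $k$ increases to $k^*$ and one along which $k$ decreases to $k^*$ lie on different orbits. By Propositions \ref{prop:monotone} and \ref{prop:two}, there are therefore exactly two nonstationary convergent orbits, and one of them contains the solutions of Proposition \ref{prop:monotone} for all $k_0<k^*$. Parametrize this orbit by time, and let $t(k_0)$ be the date at which the solution for $k_0$ starts. Then $k$ is strictly increasing on $[t(k_0),\infty)$. As $k_0\downarrow0$, the dates $t(k_0)$ decrease to a limit at which $k$ tends to zero, so this limit is the left end of the interval of existence. Hence $k$ maps the orbit bijectively onto $(0,k^*)$. In the same way, $k$ maps the other orbit bijectively onto $(k^*,\infty)$.
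\end{proof}

\subsection{Global uniqueness}

Theorem \ref{thm:convergent} does not exclude equilibria that fail to converge. A cycle of \eqref{eq:system}, for example, could satisfy the transversality condition. We exclude all such equilibria under the following assumption.

\begin{asmp}\label{asmp:range}
$\gamma\le1/2$ or $\sigma\ge\gamma^2$.
\end{asmp}

\begin{thm}[Global uniqueness and convergence]\label{thm:unique}
Suppose Assumptions \ref{asmp:finite} and \ref{asmp:range} hold. Then every equilibrium is convergent. Consequently, for any $K(0),A(0)>0$ there is exactly one equilibrium, namely the one in Theorem \ref{thm:convergent}.
\end{thm}

\begin{cor}[Recursive representation]
Under Assumptions \ref{asmp:finite} and \ref{asmp:range}, there are continuous functions $\mathsf c,\mathsf P,\mathsf r$ on $(0,\infty)$ such that $C=A\,\mathsf c(K/A)$, $P=\mathsf P(K/A)$, and $r=\mathsf r(K/A)$ at all dates in every equilibrium. The function $\mathsf c$ is nondecreasing, $\mathsf P$ is strictly increasing, and $\mathsf r$ is strictly decreasing.
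\end{cor}

\begin{proof}
Parametrize the steady state and the two convergent orbits by $k$.
\end{proof}

\begin{rem}
Theorem \ref{thm:unique} justifies comparing balanced growth paths. After an unanticipated permanent change in $H$, $\rho$, or $\sigma$ that preserves the assumptions, the economy has a single continuation, and its growth rate tends to the new value of $g^*$. If $\lambda H<\rho$, then $\ell^*>H$, so research stops permanently in finite time whatever the initial stocks are.
\end{rem}

\begin{rem}
We do not know whether Assumption \ref{asmp:range} can be dropped. If $\gamma>1/2$ and $\sigma<\gamma^2$, Theorem \ref{thm:convergent} still applies, but we have neither a proof that all equilibria converge nor an example in which one does not. The bound $\gamma\le1/2$ is used only in \S\ref{subsec:high}.
\end{rem}

\appendix

\section{Proof of \S\ref{sec:model} results}

\subsection{Growth rates in the two regimes}

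We say that research is \emph{active} if $\ell\le H$ and \emph{idle} if $\ell\ge H$, so both terms apply at the kink. In either regime,
\begin{align}
g_\chi&=\chi-(1-s)z-\br, \label{eq:gchi}\\
\Gamma:=\gamma g_k-g_P&=\gamma\nu z-\gamma\chi-\gamma g+\lambda\ell, \label{eq:Gamma}\\
g_P&=\lambda(\gamma\theta z-\ell)=\gamma^2z\left(1-\frac{\nu k}{\gamma P}\right). \label{eq:gP}
\end{align}
By \eqref{eq:h}, $g_z=-\nu g_k+\alpha g_h$. In the active regime,
\begin{equation}
\begin{gathered}
g_h=g_\ell=\Gamma/(1-\alpha),\\
(1-\alpha)g_z=-\beta g_k-\alpha g_P=\beta(\chi-z+g)+\gamma\nu(h-\gamma\theta z).
\end{gathered} \label{eq:active}
\end{equation}
In the idle regime,
\begin{equation}
g_h=0,\qquad g_\ell=\Gamma,\qquad g_z=-\nu g_k=\nu(\chi-z). \label{eq:idle}
\end{equation}
Along a solution, $h$ is the minimum of two continuously differentiable functions. Hence $h,z,\ell$ have one-sided derivatives at the kink, given by \eqref{eq:active} or \eqref{eq:idle}.

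\subsection{Proof of Lemma \ref{lem:bounds}}

An equilibrium exists for all $t\ge0$, so no variable can blow up in finite time.

\paragraph{Step 1: $z$ and $\chi$ are bounded.}
Note that $\beta/(1-\alpha)\le\nu$. Thus there is a constant $M_0>0$ such that $g_z\le\nu(\chi-z)+M_0$ whenever $\chi\ge z$. With $\delta_0=\min\{\gamma,s\}$, it follows from \eqref{eq:gchi} that
\begin{equation*}
g_\chi-g_z\ge\delta_0\chi-\br-M_0\quad\text{and}\quad g_\chi\ge\delta_0\chi-\br\quad\text{whenever }\chi\ge z.
\end{equation*}
Let $M_1=2(\br+M_0)/\delta_0$. If $\chi\ge\max\{z,M_1\}$ at some date, then $\chi/z$ and $\chi$ increase from then on and $\dot\chi\ge\delta_0\chi^2/2$, so $\chi$ blows up. Hence $\chi<\max\{z,M_1\}$ always. For large $z$ we then have $\chi<z$, and $g_z<0$ by \eqref{eq:active} and \eqref{eq:idle}. Therefore $z$ and $\chi$ are bounded.

\paragraph{Step 2: $k$ is bounded.}
Let $T=4/(\lambda H)$ and let $\delta>0$ be small. Suppose that $k^{-\nu}H^\alpha\le\delta$ and $g_k\ge0$ at some date $t_0$. Then $\chi+g\le z\le\delta$ at $t_0$. As long as $z,\chi,g<2\delta$ and $t\le t_0+T$, we have
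\begin{equation*}
g_k\ge-4\delta,\qquad g_\chi\le2(1+s)\delta,\qquad g_\ell\ge\Gamma\ge\lambda\ell-4\delta\ge\lambda\ell/2.
\end{equation*}
These inequalities give $z\le\delta e^{4\delta T}$, $\chi\le\delta e^{2(1+s)\delta T}$, and $g\le\delta$. For small $\delta$, they therefore hold on all of $[t_0,t_0+T]$. But $\dot\ell\ge\lambda\ell^2/2$ and $\ell(t_0)>H/2$ make $\ell$ blow up before $t_0+T$. Hence $g_k<0$ whenever $k$ is large.

\paragraph{Step 3: $P$ is bounded and $\inf z>0$.}
Since $A$ is nondecreasing, \eqref{eq:tvc} implies $e^{-\int_0^tr}P\to0$. As $\pi=(\nu/\gamma)rk$, we obtain
\begin{equation*}
P(t)=\frac\nu\gamma\int_t^\infty e^{-\int_t^\tau r}\,r(\tau)k(\tau)\,d\tau\le\frac\nu\gamma\sup k.
\end{equation*}
By \eqref{eq:h}, $z=\min\{(\alpha^\alpha k^{-\beta}P^{-\alpha})^{1/(1-\alpha)},k^{-\nu}H^\alpha\}$, so $\inf z>0$.

\paragraph{Step 4: the remaining bounds.}
By Step 1 and \eqref{eq:Gamma}, $g_\ell\ge\lambda\ell/2$ for large $\ell$. Since $\ell$ cannot blow up, it is bounded. Take $\ell_0\in(0,\ell(0))$ with $\lambda\ell_0\le\gamma^2\inf z/2$. On a maximal interval on which $\ell<\ell_0$, the price $P$ starts at no less than $\cP(\sup z,\ell_0)$ and grows at a rate of at least $\gamma^2\inf z/2$. By Step 3, such intervals have uniformly bounded length. Since $g_\ell$ is bounded below, $\inf\ell>0$. The bounds on $k$ and $P$ follow from \eqref{eq:inverse}.

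Finally, let $s\le1$ and suppose $\chi<\br$ at some date. Since $g_\chi\le\chi-\br$, we get $\chi\to0$. The growth rate of $e^{-\int_0^tr}K$ is $(1-\gamma^2)z-\chi$, which is then eventually positive. This contradicts \eqref{eq:tvc}. \hfill$\square$

\section{Proof of \S\ref{sec:main} results}

\subsection{Proof of Proposition \ref{prop:monotone}}

Let $\epsilon=1$ if $k_0<k^*$ and $\epsilon=-1$ if $k_0>k^*$. Put
\begin{equation*}
u_1=\epsilon g_k,\qquad u_2=\epsilon g_P,\qquad u_3=\epsilon g_c,\qquad v=\epsilon\Gamma=\gamma u_1-u_2.
\end{equation*}
Let $\cS$ be the set of states at which $u_1,u_2,u_3>0$ and, in addition,
\begin{enumerate}[(a)]
\item if $s>1$: $u_3>u_1$;
\item if $s\le1$ and $\epsilon=-1$: $u_3>v/(1-\alpha)$ whenever $\ell\le H$;
\item if $s\le1$ and $\epsilon=1$: $u_3>v$ and $\chi>\chi^*$.
\end{enumerate}
The set $\cS$ is open.

\begin{lem}\label{lem:side}
If $u_2,u_3\ge0$, then $\epsilon(z-z^*)\ge0$ and $\epsilon(k^*-k)\ge0$. If also $k=k^*$, then $z=z^*$ and $h=h^*$.
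\end{lem}

\begin{proof}
Let $\epsilon=1$. Then $\ell\le\gamma\theta z$ and $sz\ge\br+g$. If $z<z^*$, then $\ell<\ell^*$, so $g\ge g^*$ and $sz\ge sz^*$, a contradiction. Thus $z\ge z^*$. Since $h^*=\min\{H,\gamma\theta z^*\}$, we have $h\le\min\{H,\gamma\theta z\}\le h^*z/z^*$. Hence $(k/k^*)^\nu=(h/h^*)^\alpha z^*/z\le(z^*/z)^{1-\alpha}\le1$, and equality throughout forces $z=z^*$ and $h=h^*$. For $\epsilon=-1$, reverse the inequalities.
\end{proof}

\begin{lem}\label{lem:cone}
A solution that is in $\cS$ at some date is in $\cS$ at all earlier dates.
\end{lem}

\begin{proof}
Otherwise some solution is in $\cS$ on $(t_1,t_2]$ but not at $t_1$. Below, $M$ denotes a constant. By Gronwall's inequality, a Lipschitz function $y$ with $\dot y\le My$ that is positive at the right end of an interval is also positive at the left end.

Differentiating \eqref{eq:system} and using $g_\ell=g_z+g_k-g_P$, we obtain
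\begin{align*}
\dot u_1&=-\chi(u_3-u_1)+z\epsilon g_z+h\epsilon g_h,\\
\dot u_2&=g_zu_2-\lambda\ell(u_1-u_2),\\
\dot u_3&=sz\epsilon g_z+h\epsilon g_h.
\end{align*}
When $u_1,u_2,u_3\ge0$, \eqref{eq:active} and \eqref{eq:idle} give $\epsilon g_z\le0$ and $\epsilon g_h\le\gamma u_1/(1-\alpha)$. Therefore
\begin{equation}
\dot u_1\le Mu_1,\qquad \dot u_2\le Mu_2. \label{eq:gronwall}
\end{equation}
Hence $u_1,u_2>0$ at $t_1$, and so $\epsilon g_z<0$ there.

In case (a), $u_3-u_1=\epsilon g_\chi$ has derivative $\chi(u_3-u_1)+(s-1)z\epsilon g_z\le M(u_3-u_1)$. Thus the solution is in $\cS$ at $t_1$, a contradiction. In case (c), Lemma \ref{lem:side} gives
\begin{equation*}
\dot\chi=\chi[(\chi-\chi^*)-(1-s)(z-z^*)]\le M(\chi-\chi^*),
\end{equation*}
so $\chi>\chi^*$ at $t_1$. It remains to check the conditions on $u_3$ in cases (b) and (c).

Suppose first that $v(t_1)\le0$, or that we are in case (b) with $\ell(t_1)>H$. Then it suffices to show $u_3(t_1)>0$. The right derivatives at $t_1$ satisfy $\epsilon g_h\le0$, so $\dot u_3<0$. As $u_3>0$ to the right of $t_1$, we must have $u_3(t_1)>0$.

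In the remaining situations, $v>0$ on a short interval to the right of $t_1$. In case (b) we have $\ell(t_1)\le H$ and $\Gamma<0$, so $\ell<H$ on this interval. Let $\mu=1/(1-\alpha)$ in case (b) and $\mu=1$ in case (c), and let $\phi=u_3-\mu v$. It suffices to show $\dot\phi\le M\phi$ on the interval. By \eqref{eq:system} and \eqref{eq:Gamma},
\begin{equation*}
\epsilon\phi=(s-\mu\gamma\nu)z+\mu\gamma\chi-B,\qquad B:=\br+(1-\mu\gamma)g+\mu\lambda\ell\ge\mu\lambda\ell.
\end{equation*}
Differentiate this equation, and then use it to eliminate $(s-\mu\gamma\nu)z$. Since
\begin{equation*}
\epsilon(g_\chi-g_z)=\phi+(\mu-1)v-u_2-\alpha\epsilon g_h,
\end{equation*}
the result is $\dot\phi=(g_z+\mu\gamma\chi)\phi+\Delta$, where
\begin{equation*}
\Delta=B\epsilon g_z+\mu\gamma\chi[(\mu-1)v-u_2-\alpha\epsilon g_h]+(1-\mu\gamma)h\epsilon g_h-\mu\lambda\ell\epsilon g_\ell.
\end{equation*}
In the idle regime we are in case (c), so $\mu=1$ and every term of $\Delta$ is nonpositive. In the active regime, $\epsilon g_h=\epsilon g_\ell=v/(1-\alpha)$ and $-\epsilon g_z\ge\beta v/(\gamma(1-\alpha))$. Therefore
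\begin{equation*}
\Delta\le-\frac v{1-\alpha}\left\{h\left[\frac{\mu(1-\alpha)}\theta+\mu\gamma-1\right]+\mu\gamma\chi[1-\mu(1-\alpha)]\right\}.
\end{equation*}
For $\mu=1/(1-\alpha)$, the term in braces is positive because $\theta\le1$. For $\mu=1$, it equals $[\alpha\gamma\theta\chi-(2\alpha-1)h]/\theta$. This is positive because $\chi>\chi^*$ and \eqref{eq:ssbounds} give
\begin{equation*}
\alpha\gamma\theta\chi>\alpha^2\gamma(1+\gamma)z^*>\alpha^2h\ge(2\alpha-1)h.
\end{equation*}
Thus $\Delta\le0$, and the solution is in $\cS$ at $t_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monotone}]
For small $\delta>0$, there is a state $p_\delta$ at which $(u_1,u_2,u_3)=(\delta,\delta,2\delta)$. Indeed, the equation for $g_P$ gives $\ell$ as an increasing function of $z$. The equation for $g_c$ then determines $z$, and the equation for $g_k$ determines $\chi$. The state $p_\delta$ tends to the steady state as $\delta\to0$. It belongs to $\cS$, because $v<0$ and, in case (c), $\chi-\chi^*=g_\chi+(1-s)(z-z^*)>0$.

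Solve \eqref{eq:system} backward from $p_\delta$ as long as $k$ has not reached $k_0$. By Lemmas \ref{lem:side} and \ref{lem:cone}, $k,c,P$ are monotone and $k$ lies between $k_0$ and $k^*$. We claim that the solution stays in a compact subset of $\R^3_{++}$ that does not depend on $\delta$. By \eqref{eq:gP}, $P$ lies between $\nu k/\gamma$ and its value at $p_\delta$. Hence $(k,P)$ stays in a compact set, and $z$, $g_c$, $\int u_1\,dt$, and $\int u_2\,dt$ are uniformly bounded. It remains to bound $c$.
\begin{itemize}
\item If $\epsilon=-1$, then $c$ rises as we go backward, and $u_1\ge1$ once $c$ is large.
\item If $\epsilon=1$, then $c$ falls as we go backward, and $\chi\le\chi^*/2$ once $c$ is small. In the idle regime $u_1=z-\chi$, and in the active regime $u_1+u_2/\lambda=(1+\gamma\theta)z-\chi-H$. Since $z\ge z^*$, both are at least $\chi^*-\chi\ge\chi^*/2$.
\end{itemize}
In both cases the time spent at extreme values of $c$ is uniformly bounded. As $g_c$ is bounded, the claim follows.

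If the backward solution never reached $k_0$, it would converge to a steady state with $k\ne k^*$, which is impossible. Let $T_\delta$ be the time it takes to reach $k_0$, and let $p'_\delta$ be the state at which it does so. Take a sequence $\delta\to0$ along which $p'_\delta$ converges to some $p'$. The solution starting at $p'$ cannot reach the steady state in finite time, so $T_\delta\to\infty$. By continuous dependence, this solution exists for all $t\ge0$, stays in a compact set, and satisfies $u_1,u_2,u_3\ge0$. Being monotone, it converges to the steady state.

It also satisfies \eqref{eq:gronwall}. If $u_1=0$ at some date, then $u_1=0$ and $k=k^*$ from then on. By Lemma \ref{lem:side} and $g_k=0$, we get $(z,h,\chi)=(z^*,h^*,\chi^*)$ from then on. Then $g_\ell=\lambda(\ell-\ell^*)$ and $\ell\to\ell^*$ force $\ell=\ell^*$, so the steady state is reached in finite time, a contradiction. Hence $u_1>0$. If $u_2=0$ at some date, then $u_2=0$ from then on, which contradicts $\dot u_2=-\lambda\ell u_1<0$. Thus $u_1,u_2>0$, and so $\epsilon g_z<0$.
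\end{proof}

\subsection{Logarithmic deviations}

In the rest of the paper, let
\begin{equation*}
x=\log\frac k{k^*},\quad m=\log\frac{P^*}P,\quad \zeta=\log\frac z{z^*},\quad \xi=\log\frac\chi{\chi^*},\quad \eta=\log\frac h{h^*},
\end{equation*}
and let $j=\log(H/h^*)\ge0$ and $n=\gamma x+m+\log(\ell^*/h^*)$. By \eqref{eq:h},
\begin{equation}
\zeta=\alpha\eta-\nu x,\qquad \log(\ell/h^*)=n+\alpha\eta,\qquad \eta=\min\{n/(1-\alpha),j\}. \label{eq:logs}
\end{equation}

\subsection{Proof of Proposition \ref{prop:two}}

We use the coordinates $(x,\log c,m)$.

\paragraph{Case $\lambda H>\rho$.}
The system is smooth near the steady state, with Jacobian
\begin{equation*}
\begin{pmatrix}1&-1&1\\ s&0&1\\ -\gamma^2&0&\lambda\end{pmatrix}
\begin{pmatrix}z^*&0&0\\0&\chi^*&0\\0&0&h^*\end{pmatrix}
\begin{pmatrix}-\frac\beta{1-\alpha}&0&\frac\alpha{1-\alpha}\\ -1&1&0\\ \frac\gamma{1-\alpha}&0&\frac1{1-\alpha}\end{pmatrix}.
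\end{equation*}
Its determinant is negative. Its trace is $\chi^*+\gamma^2z^*+(\gamma h^*-\beta z^*)/(1-\alpha)$, which is positive by \eqref{eq:ssbounds}. Thus one eigenvalue is negative and the other two have positive real parts. The claim follows from the stable manifold theorem.

\paragraph{Case $\lambda H<\rho$.}
Research is idle near the steady state. The eigenvalues are $\gamma^2z^*$ and $z^*$ times the roots of $y^2-\gamma y-s\nu$, so the same conclusion holds.

\paragraph{Case $\lambda H=\rho$.}
Choose the unit of time so that $z^*=\chi^*=1$ and $H=\gamma\theta$, and let $p=s\nu$. The right-hand side of \eqref{eq:system} is a smooth function of $(x,\log c,m,\eta)$. Take two solutions near the steady state, and let $d\in\R^3$ and $w$ be their differences in $(x,\log c,m)$ and in $\eta$. Then $|w|=O(|d|)$ and $\dot d=\mathbf Ad+\mathbf bw+o(|d|)$, where the error is uniform as the neighborhood shrinks and
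\begin{equation*}
\mathbf A=\begin{pmatrix}\gamma&-1&0\\-p&0&0\\ \gamma^2&0&\gamma^2\end{pmatrix},\qquad
\mathbf b=\begin{pmatrix}\theta\\ \theta(\gamma+p)\\0\end{pmatrix}.
\end{equation*}
The matrix $\mathbf A$ has one negative and two positive eigenvalues. By \eqref{eq:logs},
\begin{equation*}
\mathcal Q(d,w):=w(\gamma d_1+d_3)-(1-\alpha)w^2\ge0.
\end{equation*}

We use the strict Kalman--Yakubovich--Popov lemma \citep[Theorem 1]{Rantzer1996}, which states the following. Suppose $\mathbf A$ has no eigenvalue on the imaginary axis, and the Hermitian extension of a quadratic form $\mathcal Q$ is negative at $(0,1)$ and at $((i\omega-\mathbf A)^{-1}\mathbf b,1)$ for all real $\omega$. Then there is a real symmetric matrix $\mathbf Q$ such that $2d^\top\mathbf Q(\mathbf Ad+\mathbf bw)+\mathcal Q(d,w)$ is negative definite.

Here $\mathcal Q(0,1)<0$. For $d=(y-\mathbf A)^{-1}\mathbf b$, we have $\gamma d_1+d_3=\gamma\theta\,\mathcal N(y)/\mathcal D(y)$, where
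\begin{equation*}
\mathcal N(y)=(\gamma+p-y)(y+\gamma\nu),\qquad \mathcal D(y)=(p+\gamma y-y^2)(y-\gamma^2).
\end{equation*}
At $y=i\omega$, expansion gives
\begin{align*}
\operatorname{Re}[(\mathcal D-\mathcal N)\overline{\mathcal D}]={}&\omega^6+(\gamma+\gamma^2+\gamma^4+p)\omega^4\\
&+[(\gamma^2+\gamma^3)(\gamma\nu+\gamma^3)+p\gamma^2(1+\gamma+\gamma^2)]\omega^2+p\gamma^3(p+\gamma\nu)>0.
\end{align*}
Hence $\operatorname{Re}(\mathcal N/\mathcal D)<1$. Since $\gamma\theta\le1-\alpha$, the lemma applies.

It follows that $d^\top\mathbf Qd$ is strictly decreasing for any two distinct solutions in a small neighborhood $U$ of the steady state. If both stay in $U$ and converge, then $d^\top\mathbf Qd>0$ at all dates. On the other hand, $d^\top\mathbf Qd$ is also strictly decreasing along nonzero solutions of $\dot d=\mathbf Ad$. It is therefore negative at all nonzero points of the unstable plane of $\mathbf A$.

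Let $L$ be a linear functional whose kernel is that plane, and apply it to deviations from the steady state. We have shown that $L$ is injective on the set of states whose forward paths stay in $U$ and converge. On the tail of a nonstationary convergent orbit, $L$ is nonzero and tends to zero, so its values cover an interval $(0,\delta)$ or $(-\delta,0)$. Two tails on which $L$ has the same sign thus share a point. Hence there are at most two such orbits. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:unique}: preliminaries}

Fix an equilibrium. Its path stays in a compact subset of $\R^3_{++}$. This follows from Lemma \ref{lem:bounds} if $s\le1$, and is shown in \S\ref{subsec:high} if $s>1$. Let $\Omega$ be its set of limit points as $t\to\infty$. Then $\Omega$ is compact and is a union of \emph{entire} solutions, that is, solutions defined on all of $\R$. We must show that $\Omega$ consists of the steady state alone. Since $s\le1$ is equivalent to $\sigma\ge\gamma^2$, the following cases are exhaustive under Assumption \ref{asmp:range}:
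\begin{enumerate}[(i)]
\item $s\le1$, and $\beta\le\gamma\nu$ or $g^*=0$ (\S\ref{subsec:extreme});
\item $s\le1$, $\beta>\gamma\nu$, and $g^*>0$ (\S\ref{subsec:main});
\item $s>1$ and $\gamma\le1/2$ (\S\ref{subsec:high}).
\end{enumerate}
We use the following form of the invariance principle.

\begin{lem}\label{lem:lasalle}
Let $W$ be continuous on $\Omega$ and nondecreasing along solutions in $\Omega$. Suppose $z\equiv z^*$ on every entire solution in $\Omega$ along which $W$ is constant. Then $\Omega$ is the steady state.
\end{lem}

\begin{proof}
Consider an entire solution in $\Omega$ with $z\equiv z^*$. Then $g_\chi=\chi-\chi^*$, and boundedness of $\log\chi$ forces $\chi\equiv\chi^*$. Next, $\theta g_h=g_k=h-h^*$ forces $h\equiv h^*$. Finally, $g_\ell=\lambda(\ell-\ell^*)$ forces $\ell\equiv\ell^*$. So the solution is the steady state.

Now take any entire solution in $\Omega$. The function $W$ is constant on each of its two limit sets, which therefore equal the steady state. Thus $W$ has the same limit as $t\to\pm\infty$. It is then constant along the solution, which must be the steady state.
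\end{proof}

Cases (ii) and (iii) use the continuously differentiable function
\begin{equation*}
\Psi=\frac\alpha\gamma\int_0^n\min\left\{\frac\tau{1-\alpha},j\right\}d\tau-\frac\nu2x^2.
\end{equation*}
By \eqref{eq:gP} and \eqref{eq:logs}, in both regimes we have
\begin{equation}
\dot\Psi=\zeta g_k+\nu\eta(\ell-\gamma\theta z). \label{eq:Psi}
\end{equation}

\subsection{Proof of Theorem \ref{thm:unique}: case (i)}\label{subsec:extreme}

Let $z_-$ and $z_+$ be the minimum and maximum of $z$ on $\Omega$.

\begin{lem}\label{lem:extreme}
Suppose $s\le1$.
\begin{enumerate}[(a)]
\item If $\beta>0$, then $sz_-\ge\br$.
\item If $\beta\le\gamma\nu$ or $g^*=0$, then $z_+\le z^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\cP$ in \eqref{eq:inverse} is strictly decreasing in $z$. It is nonincreasing in $\ell$, and strictly decreasing in $\ell$ if $\beta>0$. Let $\Pi(z)=\cP(z,\gamma\theta z)$. At points where $\chi$ or $P$ attains an extremum on $\Omega$, its growth rate is zero. By \eqref{eq:gchi} and \eqref{eq:gP}, we therefore have on $\Omega$
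\begin{equation}
\br+(1-s)z_-\le\chi\le\br+(1-s)z_+,\qquad \Pi(z_+)\le P\le\Pi(z_-). \label{eq:extreme}
\end{equation}

(a) Take a point of $\Omega$ with $z=z_-$, so that $\chi-z\ge\br-sz$. If $\ell\ge H$, then the differentiable function $k^{-\nu}H^\alpha\ge z$ is minimized there. Hence $\chi=z$ and $sz\ge\br$. If $\ell<H$, then $g_z=0$, and $P\le\Pi(z)$ gives $h\ge\gamma\theta z$. By \eqref{eq:active}, $0\ge\beta(\chi-z)\ge\beta(\br-sz)$.

(b) Suppose $z_+>z^*$, and take a point of $\Omega$ with $z=z_+$. There $\chi-z\le\br-sz<0$, while the left derivative of $z$ is nonnegative. That derivative cannot be given by \eqref{eq:idle}. Hence $\ell=h\le H$, and by \eqref{eq:active},
\begin{equation}
0\le\beta(\br-sz+g)+\gamma\nu(h-\gamma\theta z). \label{eq:max}
\end{equation}
Note also that
\begin{equation}
\br+H=sz^*+h^*<(s+\gamma\theta)z. \label{eq:max2}
\end{equation}

If $0<\beta\le\gamma\nu$, then $P\ge\Pi(z)$ gives $h\le\gamma\theta z$. The right-hand side of \eqref{eq:max} is then at most $\beta[\br+H-(s+\gamma\theta)z]<0$, a contradiction.

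If $\beta=0$, then $\theta=1$ and \eqref{eq:max} gives $\gamma z\le h\le H$. Hence $P=\alpha z^{-\gamma/\nu}=\Pi(z_+)$, so $P$ attains its minimum on $\Omega$ at this point. Thus $g_P=0$ and $h=\gamma z$, and \eqref{eq:max2} gives $g_k\ge(s+\gamma)z-\br-H>0$. By \eqref{eq:gP}, $g_P$ becomes negative immediately afterward, which contradicts minimality.

Finally, let $\beta>\gamma\nu$ and $g^*=0$. Then $sz^*=\br$ and $H\le\ell^*=\gamma\theta z^*$. By (a), $z_-\ge z^*$, so $P\le\Pi(z^*)$. Since $1-\theta=\beta/\nu$, \eqref{eq:inverse} gives $h\ge H(z^*/z)^{\gamma/\beta}$, and hence $g\le\gamma^2\theta(z-z^*)/\beta$. The right-hand side of \eqref{eq:max} equals
\begin{equation*}
\beta(\br-sz)+(\beta-\gamma\nu)g+\gamma\nu(H-\gamma\theta z)<\gamma^2\theta(z-z^*)\left(1-\frac{\gamma\nu}\beta-\nu\right).
\end{equation*}
The last expression is nonpositive because $\beta\le\nu$, which is a contradiction.
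\end{proof}

In case (i) we thus have $z\le z^*$ on $\Omega$. If $g^*=0$, let $W=-\log c$, so that $\dot W=s(z^*-z)+g$. If $g^*>0$, let $W=-\log c-\lambda^{-1}\log P$, so that
\begin{equation*}
\dot W=(s+\gamma\theta)(z^*-z)+(\ell-h).
\end{equation*}
In both cases Lemma \ref{lem:lasalle} applies. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:unique}: case (ii)}\label{subsec:main}

Here $h^*=\ell^*=\gamma\theta z^*$ and $\lambda H>\rho$. The condition $\beta>\gamma\nu$ means that $\theta<\nu$, so $\gamma\theta<1/4$. On $\Omega$, Lemmas \ref{lem:bounds} and \ref{lem:extreme} give $\chi\ge\br$ and $sz\ge\br$. Define
\begin{equation*}
b=\frac\gamma{1+\sqrt\alpha},\qquad a=1-b,\qquad W=\frac12\xi^2+\Psi-\frac{\alpha b^2}{2\gamma^2}m^2.
\end{equation*}
Direct calculation gives $\gamma a^2+\beta b^2=\gamma\nu$.

Let $q=\chi/z$, $u=\log(q/q^*)=\xi-\zeta$, and $G=g^*/z^*=1-q^*\in(0,1)$. We can write
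\begin{equation*}
g_\chi=z(q-q^*)+\br(e^\zeta-1),\qquad g_k=-z(q-q^*)+(Gz-g).
\end{equation*}
With $\kappa=\nu\eta-\nu b^2m/\gamma$, \eqref{eq:Psi} gives $\dot W=R+F$, where
\begin{equation*}
R=zu(q-q^*)+\br\xi(e^\zeta-1),\qquad F=\zeta(Gz-g)+\kappa(\ell-\gamma\theta z).
\end{equation*}

\paragraph{Step 1: $R\ge0$.}
Let $f=\br/z$. Let $\bar q$ be the logarithmic mean of $q$ and $q^*$, and $\bar f$ that of $f$ and $f^*$. Since $q\ge f$ and $q^*\ge f^*$, we have $\bar q\ge\bar f$. Hence
\begin{equation}
R=z\left[(\bar q-\bar f/4)u^2+\bar f(\zeta+u/2)^2\right]\ge\tfrac34zu(q-q^*)\ge0, \label{eq:R}
\end{equation}
and $R=0$ only if $z=z^*$ and $\chi=\chi^*$.

\paragraph{Step 2: $F\ge0$ at every state with $\ell\le H$.}
By \eqref{eq:logs}, $m=(\gamma\zeta+\beta\eta)/\nu$, so $\kappa=a^2\eta-b^2\zeta$. For $\tau\in[0,1]$, let $z_\tau=z^*e^{\tau\zeta}$, $h_\tau=h^*e^{\tau\eta}$, and $g_\tau=H-h_\tau\ge0$. Integrating the derivatives of $g_\tau/z_\tau$ and $h_\tau/z_\tau$, and using $a+b=1$, we obtain
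\begin{align*}
\frac Fz&=\zeta\left(\frac{g^*}{z^*}-\frac gz\right)+\kappa\left(\frac hz-\frac{h^*}{z^*}\right)\\
&=\int_0^1\frac{g_\tau\zeta^2+h_\tau[\zeta\eta+\kappa(\eta-\zeta)]}{z_\tau}\,d\tau
=\int_0^1\frac{g_\tau\zeta^2+h_\tau(a\eta+b\zeta)^2}{z_\tau}\,d\tau\ge0.
\end{align*}

\paragraph{Step 3: a lower bound on $F$ when $\ell\ge H$.}
Now $\eta=j$. Define $y$ by $m=(\gamma y+\beta j)/\nu$. By \eqref{eq:logs}, $\log(\ell/H)=\gamma(y-\zeta)/\nu$. Hence $\zeta\le y$, with equality exactly when $\ell=H$. Let $J=e^j-1$ and
\begin{equation*}
E=\log\frac\ell{\gamma\theta z}=j+\frac{\gamma y-\zeta}\nu.
\end{equation*}
Then $G=\gamma\theta J$ and
\begin{equation*}
\kappa=a^2j-b^2y,\qquad \dot y=\gamma\nu z(e^E-1),\qquad F=\gamma\theta z[J\zeta+\kappa(e^E-1)].
\end{equation*}
Let $\kappa_1=\nu(1-e^{-j})$ and $\hat\kappa=\max\{\kappa,\kappa_1\}$. We regard $\kappa$ and $\hat\kappa$ as functions of $y$. We claim that
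\begin{equation}
\Phi:=J\zeta+\hat\kappa(e^E-1)\ge0\quad\text{for all }\zeta\le y. \label{eq:Phi}
\end{equation}
\begin{itemize}
\item Suppose $y\le0$, so that $E\ge j$. At $\zeta=y$, we have $\Phi\ge0$ by Step 2 and $\hat\kappa\ge\kappa$. For $\zeta\le y$, we have $\partial\Phi/\partial\zeta=J-\hat\kappa e^E/\nu\le J-\kappa_1e^j/\nu=0$. Hence $\Phi\ge0$.
\item Suppose $y>0$ and $E\ge0$. Since $e^E-1\ge J+e^j(E-j)$, we obtain
\begin{equation*}
\Phi\ge J\zeta+\kappa_1J+\nu J(E-j)=J(\kappa_1+\gamma y)\ge0.
\end{equation*}
\item Suppose $y>0$ and $E<0$. Then $0<\hat\kappa\le j\le J$, so
\begin{equation*}
\Phi\ge J(\zeta+E)=J[j+\gamma(y-\zeta)/\nu]\ge0.
\end{equation*}
\end{itemize}
This proves \eqref{eq:Phi}, and therefore
\begin{equation}
F\ge-\frac\theta\nu(\hat\kappa-\kappa)\dot y. \label{eq:F}
\end{equation}

\paragraph{Step 4: $W$ does not fall over a complete idle spell.}
When $\ell\ge H$, we have
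\begin{equation}
\sigma g_c-g_P=\lambda\ell-\rho\ge\lambda H-\rho>0. \label{eq:spell}
\end{equation}
Since $\Omega$ is compact, intervals on which a solution in $\Omega$ satisfies $\ell\ge H$ have uniformly bounded length. Let $(t_0,t_1)$ be a maximal interval on which $\ell>H$, and let $y_i=y(t_i)=\zeta(t_i)$. By \eqref{eq:F},
\begin{equation}
W(t_1)-W(t_0)\ge\int_{t_0}^{t_1}R\,dt-\frac\theta\nu\int_{y_0}^{y_1}(\hat\kappa-\kappa)\,dy. \label{eq:DW}
\end{equation}
If $y_1\le y_0$, the right-hand side is nonnegative. Suppose $y_1>y_0$. Let $t_2<t_1$ minimize $\zeta$ on $[t_0,t_1]$, and put $N=y_1-\zeta(t_2)\ge y_1-y_0$.

We first bound the second term in \eqref{eq:DW}. At the first date at which $y=y_1$, we have $\dot y\ge0$, so $0\le E=j-y_1+(y_1-\zeta)/\nu$. Hence $y_1\le j+N/\nu$. Using $\kappa_1\le\nu j$, $a^2-b^2=1-2b$, and $b\le\gamma$, we obtain for $y\le y_1$
\begin{equation*}
\kappa_1-\kappa\le(2b-\gamma)j+b^2N/\nu\le\gamma j+\gamma^2N/\nu.
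\end{equation*}
Since $\gamma\theta j\le G$ and $\gamma\theta<1/4$, it follows that
\begin{equation}
\frac\theta\nu\int_{y_0}^{y_1}(\hat\kappa-\kappa)\,dy\le\frac{GN}\nu+\frac{\gamma N^2}{4\nu^2}. \label{eq:loss}
\end{equation}

We next bound the first term. During the spell, \eqref{eq:gchi} and \eqref{eq:idle} give
\begin{equation*}
\dot\zeta=\nu z(q-1),\qquad g_q=\gamma z(q-1)+sz-\br\ge\gamma z(q-1).
\end{equation*}
The choice of $t_2$ implies $q(t_2)\ge1$. Hence, on $[t_2,t_1]$, we have $q\ge1$ and $\log q\ge(\gamma/\nu)(\zeta-\zeta(t_2))$. For $q\ge1$, we have $u\ge\log q+G$ and $(q-1+3G)\log q\ge Gq\log q\ge G(q-1)$. Therefore
\begin{equation*}
\tfrac34u(q-q^*)\ge\tfrac34(\log q+G)(q-1+G)\ge\left(\tfrac12\log q+G\right)(q-1).
\end{equation*}
By \eqref{eq:R},
\begin{equation*}
\int_{t_0}^{t_1}R\,dt\ge\int_{t_2}^{t_1}\left[\frac\gamma{2\nu}(\zeta-\zeta(t_2))+G\right]\frac{\dot\zeta}\nu\,dt=\frac{GN}\nu+\frac{\gamma N^2}{4\nu^2}.
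\end{equation*}
Together with \eqref{eq:DW} and \eqref{eq:loss}, this gives $W(t_1)\ge W(t_0)$.

\paragraph{Step 5: conclusion.}
Call an entire solution in $\Omega$ \emph{flat} if $W$ takes a single value at all dates with $\ell<H$. A flat solution is the steady state. Indeed, by \eqref{eq:spell} there is an open interval on which $\ell<H$. There $R=0$ by Steps 1 and 2, so $z=z^*$ and $\chi=\chi^*$. Then \eqref{eq:active} gives $(\gamma\nu-\beta)(h-h^*)=0$, so $h=h^*$.

Take any entire solution in $\Omega$, and let $\mathcal T=\{t:\ell(t)\le H\}$, which is unbounded in both directions. By Steps 1, 2, and 4, $W$ is nondecreasing on $\mathcal T$. Let $W_\pm$ be its limits as $t\to\pm\infty$ in $\mathcal T$. At any point of the forward limit set with $\ell<H$, we have $W=W_+$. Hence every solution in that limit set is flat, and the limit set is the steady state. The same holds for the backward limit set. Thus $W_-=W_+$, so the solution itself is flat. \hfill$\square$

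\subsection{Proof of Theorem \ref{thm:unique}: case (iii)}\label{subsec:high}

Let $X=\chi-\chi^*$, $Z=e^\zeta-1$, and $D=h-h^*\le g^*$. Then
\begin{equation*}
g_\chi=X+(s-1)z^*Z,\qquad g_k=z^*Z-X+D.
\end{equation*}
Define
\begin{equation*}
W=\frac{\chi^*(e^\xi-1-\xi)}{(s-1)z^*}+\Psi.
\end{equation*}
By \eqref{eq:Psi}, along any solution,
\begin{equation*}
\dot W=\frac{X^2}{(s-1)z^*}+X(Z-\zeta)+z^*\zeta Z+\zeta D+\nu\eta(\ell-\ell^*e^\zeta).
\end{equation*}
If $\eta>0$, then $\ell\ge h$ and $\ell^*=h^*$. If $\eta<0$, then $\ell=h$ and $\ell^*\ge h^*$. In both cases the last term is at least $\nu\eta(D-h^*Z)$. Using also $X\ge-\chi^*$, $Z\ge\zeta$, and $z^*=\chi^*+g^*$, we obtain
\begin{equation}
\dot W\ge\frac{X^2}{(s-1)z^*}+S,\qquad S:=\chi^*\psi+g^*\zeta Z+\zeta D+\nu\eta(D-h^*Z), \label{eq:S}
\end{equation}
where $\psi=\zeta e^\zeta-Z=\int_0^\zeta\tau e^\tau\,d\tau\ge0$. We show that $S\ge0$.
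\begin{itemize}
\item Suppose $\zeta,\eta\ge0$. Since $h^*\eta\le D$ and $Z\le\zeta e^\zeta$, we have $\nu\eta h^*Z\le D\zeta(1+Z)\le\zeta D+g^*\zeta Z$. Hence $S\ge0$.
\item Suppose $\zeta,\eta\le0$. The term $\eta(D-h^*Z)=h^*\eta(e^\eta-e^\zeta)$ is negative only if $\zeta<\eta$. Its absolute value is then at most $h^*|\eta|e^\eta|\zeta|\le\zeta D$. Hence $S\ge0$.
\item Suppose $\zeta\eta<0$. Let $w=\zeta$ if $\zeta>0$ and $w=Z$ if $\zeta<0$. Then $\psi\ge w^2/2$. Moreover $g^*\zeta Z+\zeta D\ge wD$. This is clear if $\zeta>0$, and if $\zeta<0$ the left-hand side is at least $D\zeta e^\zeta\ge DZ$. We also have $\eta Z\le0$ and $\eta D\ge D^2/H$. Finally, $\gamma\le1/2$ and \eqref{eq:ssbounds} give $\nu\ge1/2$ and $H\le\frac34z^*\le\chi^*$. Therefore
\begin{equation*}
S\ge\frac{Hw^2}2+wD+\frac{D^2}{2H}=\frac{(Hw+D)^2}{2H}\ge0.
\end{equation*}
\end{itemize}

Thus $W$ is nondecreasing along the equilibrium. By Lemma \ref{lem:bounds}, $\Psi$ is bounded and $\chi$ is bounded above. If $\inf\chi=0$, then $W\to\infty$, and hence $\chi\to0$. As in Step 4 of the proof of Lemma \ref{lem:bounds}, this contradicts \eqref{eq:tvc}. The equilibrium therefore stays in a compact subset of $\R^3_{++}$.

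If $W$ is constant along an entire solution, then $X\equiv0$ by \eqref{eq:S}. Hence $g_\chi\equiv0$ and $z\equiv z^*$. Lemma \ref{lem:lasalle} completes the proof. \hfill$\square$

\end{document}
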